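\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Power-Law Tails of Wavefunction Intensities
from Weakly Unstable Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tail of the phase space intensity distribution produced by
weakly unstable periodic orbits. Within the standard theory of scarring, one
orbit of small exponent $\lambda$ gives an $x^{-3}$ law with no ensemble
averaging. If the exponents are distributed as $\lambda^\alpha$, the tail
$x^{-(2+\alpha)}$ has an amplitude, obtained here exactly, which is linear in
$\hbar$ only for $\alpha>1$. It scales as $\hbar\log(1/\hbar)$ at $\alpha=1$
and as $\hbar^{(1+\alpha)/2}$ for $\alpha<1$. For the quantum baker's map we
prove lower bounds of the same form on the integrated tail, with no
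statistical assumption about the eigenstates. They show that the known law,
linear in $\hbar$, fails asymptotically in both ensembles on which it was
tested.
\end{abstract}

\maketitle

Eigenstates of a classically chaotic system are often much brighter along a
short unstable periodic orbit than a random wave would be. This effect, known
as scarring, allows a particular classical trajectory to be read off from
stationary quantum data. It matters most for rare events. Random matrix theory
(RMT) makes an intensity $x$ times the mean exponentially unlikely, so even a
small region of enhanced intensities can control the whole tail of the
distribution.

The first theories of scars \cite{heller,bogomolny,berry} described
intensities averaged over many levels. A statistical theory of individual
eigenstates followed \cite{antonsen,kh}, in which Porter-Thomas (PT)
fluctuations multiply a spectral envelope fixed by the linearized dynamics.
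From this hypothesis Kaplan \cite{kaplan,review} obtained the probability
$P(x)$ that a Husimi intensity exceeds $x$ times its mean. For an ensemble of
$N$-state systems whose smallest instability exponent has density
$C\lambda^\alpha$, he found
\begin{equation}
\label{old}
P(x)=Cf(\alpha)\,\hbar\,x^{-(2+\alpha)},\qquad \log N\ll x\ll N .
\end{equation}
The constant $f(\alpha)$ came from an admittedly uncontrolled approximation,
and it was argued that a better treatment would change only its value. The
theory was later carried over to position space \cite{damborsky}, and
anomalous powers of $\hbar$ were predicted for the moments of smoothed
intensities near bifurcations in mixed systems \cite{keating}. Rigorous
results for the quantum baker's map include quantum ergodicity \cite{dnw}, and
a Weyl law and Gaussian statistics of random quasimodes in spectral windows
much wider than $1/\log N$ \cite{shou}. We know of no proof of a power-law
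tail for its true eigenstates.

In this paper we first evaluate Kaplan's averages with controlled errors,
under the same PT hypothesis. We obtain $f(\alpha)$ exactly for $\alpha>1$,
and find that Eq.~\ref{old} must be replaced when $\alpha\le1$. We then drop
the hypothesis and prove lower bounds for the baker's map itself. For
$\alpha\le1$ these reproduce the new law up to an explicit factor, which is a
moment of the PT distribution.

Let the phase space be the unit square $\Omega$, with $\hbar=1/2\pi N$. The
map stretches $q$ by $e^\lambda$ and contracts $p$ by the same factor about an
interior fixed point $z_*=(q_*,p_*)$. We take this linear motion to extend
across the square, as it does in the baker's maps of Ref.~\cite{kaplan} apart
from edge strips of total width at most $\lambda$. The test state at
$z=(q_0,p_0)$ is the circular wavepacket
\begin{equation}
\Psi_z(q)=(\pi\hbar)^{-1/4}e^{-(q-q_0)^2/2\hbar+ip_0(q-q_0)/\hbar},
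\end{equation}
and the intensities are $x_n=N|\langle n|\Psi_z\rangle|^2$. We write
\[
\zeta=\frac{z-z_*}{\sqrt\hbar},\quad r=|\zeta|,\quad
\rho=\sqrt{1+r^2},\quad \delta=\lambda\rho .
\]
Throughout, $a\ll b$ means $a/b\to0$ and $a\simeq b$ means $a/b\to1$. The
letters $K$ and $c$ denote positive constants, independent of $N$, $\lambda$,
$z$ and $x$, which may change from line to line.

A gaussian integral gives the linearized autocorrelation function
\cite{kaplan}. We put it in the form
\begin{equation}
\label{alin}
A_{\rm lin}(t)=e^{-i\bar Et}\,b_\zeta(\delta t),\qquad
\bar E=\theta_0+\lambda\zeta_1\zeta_2 ,
\end{equation}
where $\theta_0$ is the phase of the orbit and, with $\eta=\tau/\rho$,
\begin{align}
\log b_\zeta(\tau)={}&\tfrac12\log\sech\eta-\tfrac12r^2(1-\sech\eta)
\nonumber\\
&+i\zeta_1\zeta_2(\eta-\tanh\eta).
\end{align}
The envelope is $S_{\rm lin}(E)=\sum_tA_{\rm lin}(t)e^{iEt}$. The hypothesis
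of Refs.~\cite{kh,kaplan} is that {\it an eigenstate of quasi-energy $E$ has
intensity above $x$ with probability $e^{-x/S_{\rm lin}(E)}$.} After energy
averaging it gives
\begin{equation}
\label{pt}
P_{\rm PT}(z,\lambda,x)=\int_0^{2\pi}\frac{dE}{2\pi}\,e^{-x/S_{\rm lin}(E)} .
\end{equation}

Ref.~\cite{kaplan} expands this expression about $\zeta=0$. We need it
uniformly in $\zeta$. Since $1-\sech\eta\ge\frac13\min(\eta^2,1)$, we have
$|b_\zeta|\le e^{-\tau^2/6}$ for $|\tau|\le\rho$, and
$|b_\zeta|\le Ke^{-|\tau|/2\rho-\rho^2/6}$ otherwise. In both cases
$|b_\zeta|\le Ke^{-c|\tau|^{2/3}}$. Direct differentiation gives
$|(\log b_\zeta)'|\le|\tau|$ and $|(\log b_\zeta)''|\le K$, so $b_\zeta$ and
$b_\zeta''$ have a common integrable bound. Also
$b_\zeta\to e^{-\tau^2/4}$ as $r\to\infty$ in any direction. The transform
$s_\zeta(u)=\int b_\zeta(\tau)e^{iu\tau}d\tau$, which is a spectral density
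of the generator of dilations, therefore satisfies
\begin{equation}
\label{sbound}
0\le s_\zeta(u)\le\frac{K}{1+u^2},\qquad
s_\zeta(u)\to s_\infty(u)=2\sqrt\pi e^{-u^2} .
\end{equation}
The envelope has width $\delta$ and height of order $1/\delta$. Physically, a
wavepacket $r$ widths from the orbit takes about $1/\lambda r$ steps to drift
off itself. For small $\lambda$ it is a good quasimode even when $r$ is large.

Poisson summation gives
\begin{equation}
S_{\rm lin}(E)=\frac1\delta\sum_k
s_\zeta\!\left(\frac{E-\bar E+2\pi k}{\delta}\right).
\end{equation}
For $|E-\bar E|\le\pi$, call the $k=0$ term $S_0$. The other terms total at
most $\sum_{k\ne0}K\delta/(\delta^2+\pi^2k^2)\le K$. Hence, for any
$\epsilon>0$,
\[
S_0\le S_{\rm lin}\le\max[(1+\epsilon)S_0,\;(1+1/\epsilon)K].
\]
Now define
\begin{equation}
\label{p0}
P_0(x)=\delta\int_{-\infty}^\infty\frac{du}{2\pi}\,
e^{-x\delta/s_\zeta(u)}\le Ke^{-cx\delta}\sqrt{\delta/x} .
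\end{equation}
By Eq.~\ref{sbound}, the range $|u|>\pi/\delta$ contributes at most
$Ke^{-cx}$ to this integral when $x\ge1$. Thus, for all $z$ and $\lambda$,
\begin{equation}
\label{sandwich}
P_0(x)-Ke^{-cx}\le P_{\rm PT}\le
P_0\!\left(\frac{x}{1+\epsilon}\right)+e^{-c_\epsilon x},
\end{equation}
with $c_\epsilon>0$. When $x\gg\log N$ the exponential terms are smaller than
any power of $\hbar/x$. As $\epsilon$ is arbitrary, we may use $P_0$ in
deriving the power laws below.

We now average over phase space in a single system, with $z_*$ bounded away
from the edges. Ref.~\cite{kaplan} treats $\lambda x\gg1$, where the decay is
exponential. Suppose instead that $\sqrt\hbar\ll\lambda x\ll1$, and
substitute $\omega=\lambda x\zeta$:
\[
\int_\Omega P_0\,d^2z=\frac{\hbar}{\lambda^2x^3}\int d^2\omega\;
x\delta\int\frac{du}{2\pi}\,e^{-x\delta/s_\zeta(u)} .
\]
The domain of $\omega$ expands to the whole plane, $x\delta\to|\omega|$, and
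$s_\zeta\to s_\infty$. By Eq.~\ref{p0} the integrand of the $\omega$ integral
is bounded by $Ke^{-c|\omega|}$. The integral therefore tends to
$2\int s_\infty^3\,du$, and we arrive at our first result,
\begin{equation}
\label{res1}
P_{\rm PT}(\lambda,x)\simeq\frac{16\pi^2}{\sqrt3}\,
\frac{\hbar}{\lambda^2x^3},
\end{equation}
valid for $\max(\log N,\sqrt\hbar/\lambda)\ll x\ll1/\lambda$. So a power law
appears without any ensemble. It comes from wavepackets about $1/\lambda x$
widths from the orbit, which are less enhanced than those on the orbit but far
more numerous.

Next we let $\lambda$ have a density ${\cal P}(\lambda)\simeq C\lambda^\alpha$
near zero, with $\alpha>-1$. The position $z_*$ may also be random, with a
distribution that does not depend on $\lambda$ when $\lambda$ is small.
Integrating Eq.~\ref{res1} against $\lambda^\alpha$ would diverge at small
$\lambda$ for $\alpha\le1$, which is what the argument for Eq.~\ref{old}
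misses. We therefore integrate over $\lambda$ first. By Eq.~\ref{p0}, the
range above any fixed $\lambda_0>0$ is exponentially small in $x$, so
${\cal P}$ may be replaced by $C\lambda^\alpha$ on the whole half line. At
fixed $\zeta$ the integral is then elementary:
\begin{align}
\int_0^\infty\lambda^\alpha P_0\,d\lambda
&=\Gamma(2+\alpha)\,m_\alpha(\zeta)\,x^{-(2+\alpha)},\\
m_\alpha(\zeta)&=\rho^{-(1+\alpha)}\int\frac{du}{2\pi}\,
s_\zeta(u)^{2+\alpha}.
\end{align}
Eq.~\ref{sbound} shows that $m_\alpha\le K\rho^{-(1+\alpha)}$, and that for
large $r$
\begin{equation}
\label{mu}
m_\alpha\simeq\mu_\alpha r^{-(1+\alpha)},\qquad
\mu_\alpha=\frac{(2\sqrt\pi)^{1+\alpha}}{\sqrt{2+\alpha}} .
\end{equation}
It remains to integrate $\hbar\,m_\alpha\,d^2\zeta$ over a square of side
$\hbar^{-1/2}$. This integral converges at large $r$ only for $\alpha>1$.
Otherwise its leading term is given by Eq.~\ref{mu}. We obtain the second
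result: for $x\gg\log N$,
\begin{equation}
\label{res2}
P_{\rm PT}(x)\simeq C\,g_\alpha(\hbar)\,x^{-(2+\alpha)},
\end{equation}
where
\begin{equation}
\label{amp}
g_\alpha=
\begin{cases}
\Gamma(2+\alpha)\,\hbar\int_{\mathbb R^2}m_\alpha\,d^2\zeta, & \alpha>1,\\[3pt]
(8\pi^2/\sqrt3)\,\hbar\log(1/\hbar), & \alpha=1,\\[3pt]
\Gamma(2+\alpha)\,\mu_\alpha I_\alpha\,\hbar^{(1+\alpha)/2}, & \alpha<1 .
\end{cases}
\end{equation}
Here $I_\alpha$ is the ensemble mean of
$\int_\Omega|z-z_*|^{-(1+\alpha)}d^2z$.

The first line of Eq.~\ref{amp} is the exact value of $\hbar f(\alpha)$. In
that regime the tail comes from within a few wavepacket widths of the orbit.
At $\alpha=1$ all distance scales contribute equally. For $\alpha<1$ the tail
comes from the entire phase space of those systems with
$\lambda\sim\sqrt\hbar/x$. As a statement about the integral in Eq.~\ref{pt},
Eq.~\ref{res2} needs no upper limit on $x$. The PT hypothesis itself is
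plausible only if many states escape per step, $\lambda N\gg1$, which for
$\alpha\le1$ suggests the restriction $x\ll\sqrt N$.

We now turn to the three-strip baker's map, and show that these laws are not
artifacts of the hypothesis. The strips have widths $w_i=N_i/N$, $i=0,1,2$,
and we set $w=w_1=e^{-\lambda}$. The middle strip is mapped by
$(q,p)\to((q-w_0)/w,\;w_0+wp)$, so that $q_*=p_*=w_0/(w_0+w_2)$. On the
lattice $q_j=(j+\frac12)/N$, $0\le j<N$, the propagator is
\begin{align}
U&=F_N^{-1}\,{\rm diag}(V_0,F_{N_1},V_2),\label{baker}\\
(F_n)_{kj}&=n^{-1/2}e^{-2\pi i(k+1/2)(j+1/2)/n}.\nonumber
\end{align}
The usual quantization \cite{bvs} has $V_i=F_{N_i}$, but we allow any unitary
$V_0$ and $V_2$, and any orthonormal eigenbasis
$U|n\rangle=e^{-iE_n}|n\rangle$. The test state is the normalized vector with
components proportional to $\sum_m(-1)^m\Psi_z(q_j+m)$. An ensemble is formed
by drawing $w_0$ and $w_2$ so that $\lambda$ and $z_*$ are distributed as
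above, and rounding $Nw_0$ and $Nw_2$ down to integers.

The quantity we bound is the integrated tail of the actual intensities,
\begin{equation}
T(z,x)=\int_x^\infty P(z,x')\,dx'=\frac1N\sum_n(x_n-x)_+ ,
\end{equation}
where $(a)_+=\max(a,0)$. Its phase space average is $T(\lambda,x)$, and the
further ensemble average is $T(x)$. Our third and main result is the following
theorem, in which $N\to\infty$ and $x\to\infty$.

{\it (a) If $\lambda N\gg\log^2N$ and $\sqrt\hbar\ll\lambda x\ll1$, with
$z_*$ bounded away from the edges, then
\begin{equation}
\label{res3a}
T(\lambda,x)\ge(1-o(1))\,\frac{4\pi^2}{3\sqrt3}\,\frac{\hbar}{\lambda^2x^2}.
\end{equation}

(b) If $-1<\alpha\le1$ and $x\ll\sqrt N/\log^2N$, then
\begin{equation}
\label{res3b}
T(x)\ge\frac{1-o(1)}{\Gamma(3+\alpha)}\;
\frac{C\,g_\alpha(\hbar)}{1+\alpha}\,x^{-(1+\alpha)} .
\end{equation}

(c) For every $\alpha>-1$ and $x\ll N/\log^2N$,
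\begin{equation}
\label{res3c}
T(x)\ge c\,\hbar\,x^{-(1+\alpha)}\int_1^{\cal R}r^{-\alpha}dr ,
\end{equation}
where ${\cal R}=\min[\sqrt N,\,N/(x\log^2N)]$ and $c$ depends only on the
ensemble.}

Eqs.~\ref{res3a} and \ref{res3b} are exactly the integrals of
Eqs.~\ref{res1} and \ref{res2}, divided by $\Gamma(4)$ and $\Gamma(3+\alpha)$
respectively. The proof rests on the observation of Refs.~\cite{heller,kh}
that scarring cannot be weaker than in the ``egalitarian'' case, where all
states under the envelope share its weight equally. To make this quantitative
we must show that there are not too many such states. The windows involved
have width about $1/x$, which may be almost as small as the level spacing.

We begin, then, with the smoothed level density
\[
\nu_\gamma(E)=\frac1N\sum_te^{-\gamma|t|+iEt}\,\tr U^t ,
\]
and prove that {\it for $1/N\le\lambda\le\gamma\le1/2$ and all $E$,}
\begin{equation}
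\label{weyl}
|\nu_\gamma(E)-1|\le K\left(\frac\lambda\gamma+
\frac{\log^2N}{\lambda N}\right).
\end{equation}
The method is to compare $U$ with the unitary dilation of the real line,
\begin{equation}
(D\varphi)(q)=\sqrt w\,e^{iw_0q/\hbar}\,\varphi(w_0+wq).
\end{equation}
In coordinates centered on $z_*$ this is, up to a constant phase, the linear
evolution that led to Eq.~\ref{alin}. (Lifting the baker's map to the plane is
an old device \cite{rubin}.)

The functions $\phi_j(q)=\sqrt N\int_0^1e^{i(q-q_j)p/\hbar}dp$, with $j$ now
running over all integers, are an orthonormal basis of the states with
momentum in $[0,1]$. Any such state $\varphi$ has coefficients
$N^{-1/2}\varphi(q_j)$ in this basis. Thus $Jv=\sum_{j=0}^{N-1}v_j\phi_j$
defines an isometry $J$ from $\mathbb C^N$ to the line. Let $v$ be supported
on the middle strip, and relabel its components there as $v_k$,
$0\le k<N_1$. Then $\varphi=DJv$ also has momentum in $[0,1]$, and
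\begin{equation}
\label{cauchy}
\varphi(q)=\frac{i\sqrt{N_1}}{2\pi}\,e^{2\pi iN_0q}
\big(1+e^{2\pi iN_1q}\big)\sum_k\frac{v_k}{Y_k},
\end{equation}
where $Y_k=N_1q-k-\frac12$. Summing the geometric series in Eq.~\ref{baker}
shows that $\sqrt N(Uv)_l$ is given by the same expression at $q=q_l$, with
$1/Y_k$ replaced by
\[
\frac{\pi/N_1}{\sin(\pi Y_k/N_1)}=\sum_m\frac{(-1)^m}{Y_k+mN_1}.
\]
In other words, $(Uv)_l=N^{-1/2}\sum_m(-1)^m\varphi(q_{l+mN})$. Comparing the
coefficients of $JUv$ and of $\varphi$, we find
\begin{equation}
\label{leak}
\|(JU-DJ)v\|\le\frac{2}{\sqrt N}\sum_{l\notin[0,N)}|\varphi(q_l)| .
\end{equation}

The right side measures diffraction at the cuts, and we can remove it by
imposing a few linear conditions on $v$. The technique is that of multipole
expansions \cite{greengard}; similar low-rank estimates for sinc kernels are
given in Ref.~\cite{karnik}. Divide $(0,N_1)$ at its midpoint, and halve the
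two end pieces repeatedly. Each resulting interval is as long as its distance
from the nearer end. Only $O(\log N)$ of them contain a point $k+\frac12$, and
these have half-length $a\ge1/8$. Put $L=\lceil10\log N\rceil$. Let $\cal G$
be the space of vectors supported on the middle strip for which
$\sum_kv_kk^i=0$, $0\le i<L$, separately on each interval. Since
$N_0+N_2\le\lambda N$, its codimension is
\begin{equation}
M\le\lambda N+K\log^2N .
\end{equation}

Consider an interval with center $Y_*$, and a point $Y=N_1q$ outside
$(0,N_1)$, so that $|Y-Y_*|\ge3a$. Expand $1/Y_k$ in powers of
$(k+\frac12-Y_*)/(Y-Y_*)$. For $v\in\cal G$ the first $L$ terms cancel in
Eq.~\ref{cauchy}, and the remainder is at most $K3^{-L}a/|Y-Y_*|^2$. The
points $Y=N_1q_l$ are spaced by $w\ge1/2$, so the sum of $a/|Y-Y_*|^2$ over
$l\notin[0,N)$ is bounded by a constant. Eq.~\ref{leak} now gives, for
$v\in\cal G$,
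\begin{equation}
\label{intertwine}
\|(JU-DJ)v\|\le K3^{-L}\sum_k|v_k|\le KN^{-9}\|v\| .
\end{equation}

With $\xi=e^{-\gamma+iE}$, define
\begin{align*}
X&=(1-\xi U)^{-1}-J^\dagger(1-\xi D)^{-1}J\\
 &=\xi J^\dagger(1-\xi D)^{-1}(JU-DJ)(1-\xi U)^{-1}.
\end{align*}
Both resolvents have norm at most $2/\gamma$, so the first form gives
$\|X\|\le4/\gamma$. The second shows that $X$ has norm at most
$KN^{-9}/\gamma^2$ on $(1-\xi U)\cal G$, a subspace of codimension $M$. Taking
the trace in a basis adapted to this subspace,
\begin{equation}
\label{trx}
|\tr X|\le4M/\gamma+KN^{-8}/\gamma^2 .
\end{equation}

The corresponding traces of $D$ are explicit, much as in Ref.~\cite{connes}.
In the momentum representation centered on $z_*$, and up to phases, $\phi_j$
equals $e^{-i(q_j-q_*)p/\hbar}$ on $[-p_*,1-p_*]$, and $D^t$ acts as
$\varphi(p)\to w^{-t/2}\varphi(p/w^t)$. For $t\ge1$ we therefore have
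\begin{align}
|\tr J^\dagger D^tJ|&=w^{t/2}\Big|\int_{-p_*}^{1-p_*}\!dp
\sum_{j=0}^{N-1}e^{-i(q_j-q_*)(1-w^t)p/\hbar}\Big|\nonumber\\
&\le\frac{w^{t/2}}{1-w^t}\int_0^1
\Big|\frac{\sin\pi N\beta}{\sin\pi\beta}\Big|d\beta
\le\frac{K\log N}{\lambda t}.
\label{trd}
\end{align}
Finally,
\[
\nu_\gamma(E)-1=\frac2N\,{\rm Re}\Big[\tr X+
\sum_{t\ge1}\xi^t\,\tr J^\dagger D^tJ\Big].
\]
Inserting Eqs.~\ref{trx} and \ref{trd}, and using
$\sum_{t\ge1}e^{-\gamma t}/t\le K\log N$, proves Eq.~\ref{weyl}.

The second ingredient is the familiar fact that wavepackets away from the cuts
move linearly \cite{dnw}. We check it for thin outer strips. Fix $d>0$, let
$\Omega_d$ be the set of points at least $d$ from the edges of the square, and
take $\lambda\le d/8$. Let $G$ be a gaussian centered in $\Omega_{d/2}$, with
widths within a factor of two of $\sqrt\hbar$, and write
$(\Sigma G)_j=N^{-1/2}G(q_j)$. For $N_0\le n<N_0+N_1$, the components
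$(F_NU\Sigma G)_n$ and $(F_N\Sigma DG)_n$ are midpoint sums, with $N_1$ and
$N$ points respectively, for the same integral
\[
\int_0^1(DG)(q)\,e^{-2\pi i(n+1/2)q}\,dq .
\]
By Poisson summation, each differs from it only by gaussian tails of size
$O(e^{-cN})$. For other $n$ both components are $O(e^{-cN})$. Hence
$U\Sigma G=\Sigma DG+O(e^{-cN})$. In the same way, $\Sigma$ preserves inner
products of such gaussians up to $O(e^{-cN})$.

Now take $z\in\Omega_d$ and $|t|\le B/\delta$, with $B$ fixed and $r$ large.
During this time the widths of $D^t\Psi_z$ change by at most a factor
$e^{B/\rho}$, and its center moves by at most
$\sqrt\hbar\,r(e^{B/\rho}-1)=O(\sqrt\hbar)$. There are at most $BN$ steps if
$\lambda\ge1/N$. The exact autocorrelation function
$A(t)=\sum_n(x_n/N)e^{-iE_nt}$ therefore obeys
\begin{equation}
\label{short}
A(t)=A_{\rm lin}(t)+O(e^{-cN}),\qquad|t|\le B/\delta .
\end{equation}

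We can now bound the tail at a single point. Put $y=x\delta$ and
\[
\Theta(y)=\int\frac{du}{2\pi}\,\big(s_\infty(u)-y\big)_+ .
\]
{\it Given $d,y_0,\epsilon>0$, there is an $R$ such that
\begin{equation}
\label{local}
T(z,x)\ge\Theta(y)-\epsilon
\end{equation}
whenever $z\in\Omega_d$, $y_0\le y\le2\sqrt\pi$, and each of $r$, $x$ and
$\lambda N/\log^2N$ is at least $R$.}

It is enough to consider a sequence along which these three quantities diverge
and $y$ converges. Then $\delta=y/x\to0$ and $N\to\infty$. Define $u_0\ge0$ by
$s_\infty(u_0)=\lim y$, and set $\gamma=\kappa\delta$ with $\kappa>0$ fixed.
Let $h(E)$ be the indicator of the window $|E-\bar E|<u_0\delta$, smoothed
with the Poisson kernel of width $\gamma$. Since $0\le h\le1$, we have
$(x_n-x)_+\ge(x_n-x)h(E_n)$. Summing over $n$ gives
\begin{align}
T(z,x)\ge{}&\sum_t\frac{\sin u_0\delta t}{\pi t}\,
e^{-\gamma|t|+i\bar Et}A(t)\nonumber\\
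&-x\int_{|E-\bar E|<u_0\delta}\frac{dE}{2\pi}\,\nu_\gamma(E).
\label{jensen}
\end{align}
Because $\lambda/\gamma=1/\kappa\rho\to0$, Eq.~\ref{weyl} shows that the
subtracted term tends to $yu_0/\pi$. In the sum, the times $|t|>B/\delta$
contribute at most $K(u_0/\kappa)e^{-\kappa B}$, since $|A|\le1$. By
Eqs.~\ref{alin} and \ref{short}, the other times form a Riemann sum which
tends to
\[
\int_{-B}^B\frac{\sin u_0\tau}{\pi\tau}\,e^{-\kappa|\tau|-\tau^2/4}\,d\tau .
\]
Letting $B\to\infty$ and then $\kappa\to0$, we obtain
$\int_{-u_0}^{u_0}s_\infty\,du/2\pi$. Subtracting $yu_0/\pi$ leaves
$\Theta(y)$, which proves Eq.~\ref{local}.

The theorem follows by integration, since $T\ge0$ allows us to discard any
wavepackets or systems not covered by Eq.~\ref{local}. We will need
\begin{equation}
\label{theta}
\int_0^{2\sqrt\pi}y^\alpha\,\Theta(y)\,dy=
\frac{\mu_\alpha}{(1+\alpha)(2+\alpha)} .
\end{equation}
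In part (a), the condition $y_0\le\lambda x\rho\le2\sqrt\pi$ defines an
annulus with $1\ll r\ll\hbar^{-1/2}$, on which Eq.~\ref{local} holds. The area
element is $2\pi\hbar(\lambda x)^{-2}y\,dy$. Letting $\epsilon\to0$ and
$y_0\to0$, and using Eq.~\ref{theta} with $\alpha=1$, we get
Eq.~\ref{res3a}.

For the ensemble, we fix $\zeta$ and change variables to $\lambda=y/x\rho$.
The condition $\lambda N\ge R\log^2N$ then holds provided that
\begin{equation}
\label{range}
\rho\le y_0N/(Rx\log^2N).
\end{equation}
Rounding the strip widths shifts $z_*$ by $O(1/\lambda N)$ and changes
$\lambda$ by the same relative amount. Both effects vanish in the limit, if
$\zeta$ is measured from the rounded fixed point. Thus
\begin{align}
T(x)\ge{}&(1-o(1))\,C\,x^{-(1+\alpha)}
\int_{y_0}^{2\sqrt\pi}y^\alpha[\Theta(y)-\epsilon]\,dy\nonumber\\
&\times\Big\langle\hbar\int\rho^{-(1+\alpha)}\,d^2\zeta\Big\rangle ,
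\label{final}
\end{align}
where the brackets average over $z_*$. The $\zeta$ integral is restricted by
$r\ge R$, by $z\in\Omega_{2d}$, and by Eq.~\ref{range}. In part (b),
Eq.~\ref{range} holds throughout the square. The bracket then has the leading
behavior $I_\alpha\hbar^{(1+\alpha)/2}$ for $\alpha<1$, or
$\pi\hbar\log(1/\hbar)$ for $\alpha=1$, up to a factor that tends to one as
$d\to0$. Letting $\epsilon$, $y_0$ and $d$ tend to zero gives
Eq.~\ref{res3b}. In part (c) we keep them small and fixed. With probability
bounded below, the region of integration contains an annulus
$R\le r\le c\cal R$. Since ${\cal R}\to\infty$, this gives Eq.~\ref{res3c}
and completes the proof.

One might worry that these bounds are due to intensities of order $N$, for
which Eq.~\ref{old} was never claimed. They are not. Positivity of the Poisson
kernel, together with Eq.~\ref{short}, gives
\[
\frac{x_n}{N}\le\frac\gamma2\sum_te^{-\gamma|t|}|A(t)|
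\le K(\kappa+e^{-\kappa B})+o(1).
\]
So for any fixed $\epsilon>0$, we can choose $R$ large enough that every
intensity used in the proof is below $\epsilon N$. The right side of
Eq.~\ref{final} is then also a lower bound for
$\int_x^{\epsilon N}P(x')\,dx'$. It follows that for $\alpha\le1$ and
$1\ll x\ll N/\log^2N$,
\begin{equation}
\label{refute}
\sup_{x\le x'\le\epsilon N}\;\frac{x'^{\,2+\alpha}P(x')}{\hbar}\to\infty .
\end{equation}
{\it No finite constant $f(\alpha)$ can make Eq.~\ref{old} correct for these
ensembles.}

Both ensembles examined numerically in Ref.~\cite{kaplan} are of this kind.
The first has $w_0$ and $w_2$ uniform in $[0,1/4]$, so that $\alpha=1$ and
$C=16$. The second has $w_0=w_2$, so that $\alpha=0$ and
$I_0=4\log(1+\sqrt2)$. For these, Eq.~\ref{res2} reads
\[
\frac{128\pi^2}{\sqrt3}\,\frac{\hbar\log(1/\hbar)}{x^3}
\quad{\rm and}\quad
\frac{4C\log(1+\sqrt2)}{\sqrt N\,x^2}
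\]
respectively. The powers of $x$ are those seen in that study. Its check of the
$\hbar$ dependence used $200\le N\le1000$, over which $\log(1/\hbar)$ changes
by less than a quarter. For the second ensemble only the power of $x$ was
reported. There the new amplitude exceeds the old one by a factor of order
$\sqrt N$, and this would be the natural case for a numerical test.

Eqs.~\ref{res1} and \ref{res2} still depend on the PT hypothesis, and we have
not proved matching upper bounds for the deterministic map. Nor have we treated
smooth families in which the linear region shrinks as $\lambda\to0$. The lower
bounds, on the other hand, hold whatever happens to a wavepacket after it
leaves the middle strip. For $\alpha\le1$, random fluctuations are needed only
to supply the factor $\Gamma(3+\alpha)$, the moment of order $2+\alpha$ of the
PT law. An integrated tail with the stated powers of $x$ and $\hbar$, or a
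heavier one, is forced by the short-time dynamics alone.

\end{document}
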